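# Exact rate function and stability against disorder of dynamical quantum phase transitions in the α−T₃ lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the geometrical quench of the α−T₃ model on the full lattice. Kinks in its rate function were previously found in the low energy theory and attributed to rotational symmetry. We show that they require neither rotational nor translational symmetry. For a gap small compared with the bandwidth, we obtain the rate function, the critical times and the size of the kinks in closed form, independently of the dispersion. At any finite positive hub potential, every change of the hopping ratio produces infinitely many exact kinks. For almost every value of the potential, this remains true for a class of random hoppings of arbitrary strength. In the small gap limit we also prove two stability results. The closed form is unchanged by a random hub potential whose width is any fixed multiple of the gap. The transition itself survives every quadratic perturbation that is a sufficiently small fraction of the gap, apart from a small set of gap values.

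## I. Introduction

Trapped ions and atoms in optical lattices now give access to the coherent evolution of many particles after a quantum quench [1,2]. A basic characteristic of this evolution is the return amplitude and its rate function,

$$G(t)=\langle\Psi_0|e^{-i\hat Ht}|\Psi_0\rangle,\qquad \lambda(t)=-\frac1N\ln|G(t)|, \tag{1}$$

where $N$ counts unit cells. A singularity of $\lambda(t)$ for $N\to\infty$ is called a dynamical quantum phase transition (DQPT) [3,4]. For free fermions in one dimension the singularity is usually a kink. In two dimensions the Fisher zeros generically fill areas and the kink moves to $\dot\lambda$, unless the critical time interval collapses to a point [5–7].

Gulácsi, Heyl and Dóra [8] found kinks in $\lambda$ itself in the low energy theory of the α−T₃ lattice. They derived a threshold for the quench, set by the silver ratio, and observed that the kinks bound plateaus at the value given by the ground state fidelity. They gave no formula for the rate function or for the times of these kinks, and they expected the lattice anisotropy to round them.

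Less is known without translation invariance. There are analytical studies of random Ising models [9] and of rare regions [10]. Mendl and Budich [11] gave numerical evidence that kinks persist in a disordered chain, and noted that an order of limits problem obstructs a proof. Vanhala and Ojanen [12] found that strong disorder spreads the zeros over areas even in one dimension. Stability is delicate, since a few exponentially small singular values of the Loschmidt matrix can change the bulk rate function [13,14].

Here we extend the result of Ref. [8] to the full lattice, with and without disorder. Section II reduces the problem to a single energy variable. Section III gives the closed form and the exact kinks at finite gap, including those with random hopping. Section IV treats perturbations that destroy solvability. Gapped initial states are discussed in Section V.

## II. The model

Each unit cell has two rim sites $A,B$ and a hub $H$, and the hopping ratio is $\alpha=\tan\varphi\ge0$ [15]. In terms of $N\times N$ blocks, ordered as $(A,H,B)$,

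$$H=\begin{pmatrix}0&\cos\varphi\,F_A&0\\ \cos\varphi\,F_A^\dagger&V&\sin\varphi\,F_B^\dagger\\0&\sin\varphi\,F_B&0\end{pmatrix}, \tag{2}$$

where $V$ is the hub potential. On the α−T₃ lattice $F_A=F$ and $F_B=F^\dagger$, with $F(\mathbf k)=J(1+e^{ik_1}+e^{ik_2})$. We use an $L\times L$ torus with $L$ not divisible by 3, so that $F$ is invertible.

The property that replaces rotational symmetry is

$$F_A^\dagger F_A=F_B^\dagger F_B\equiv D^2,\qquad D>0. \tag{3}$$

It gives $F_{A,B}=U_{A,B}D$ with unitary $U_{A,B}$. These unitaries can be absorbed into the rim orbitals without changing $V$. In the basis $r=\cos\varphi\,A+\sin\varphi\,B$, the hub $h$, and the remaining rim combination, we then have

$$H=\begin{pmatrix}0&D\\D&V\end{pmatrix}\oplus0 . \tag{4}$$

Let $\nu$ be the limiting distribution of the eigenvalues $\varepsilon$ of $D$, and $\rho$ its density. On the α−T₃ lattice $\rho$ is the graphene density of states [16]. It is positive and smooth on $(0,3J)$, apart from a logarithmic peak at $J$, and bounded away from this peak.

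### A. Quench protocols

The initial state is the filled lowest band for hopping ratio $\alpha_0\ne\alpha$ and $V=\mu_0$. We set $\mu_0=0$ until Section V. Define

$$c=\frac{1+\alpha\alpha_0}{\sqrt{(1+\alpha^2)(1+\alpha_0^2)}},\quad p=\frac{1-c^2}2,\quad a=1-p,\quad p_\pm=\frac{(1\mp c)^2}4 .$$

Then $0<c<1$, $p<a$ and $a^2-c^2=p^2=4p_+p_-$.

In the basis of Eq. (4), the occupied orbitals are the columns of $\psi=(c/\sqrt2,-1/\sqrt2,\sqrt p)^T\otimes1$, and

$$G=\det M,\qquad M=\psi^\dagger e^{-iHt}\psi .$$

For $V=0$ the postquench Hamiltonian is $H_0=\mathrm{diag}(-D,0,D)$ in its band basis. The weights of $\psi$ in these bands are $p_-,p,p_+$.

For $V=\mu$, set $\theta=\mu t/2$ and $\Omega=\sqrt{\varepsilon^2+\mu^2/4}$. Exponentiating Eq. (4) shows that $M$ has eigenvalues $e^{-i\theta}Z$, where

$$Z(\varepsilon,t)=pe^{i\theta}+a\cos\Omega t+ib\sin\Omega t,\qquad b=\frac{c\varepsilon-p\mu/2}{\Omega}. \tag{5}$$

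In the thermodynamic limit,

$$\lambda(t)=-\int\ln|Z(\varepsilon,t)|\,d\nu(\varepsilon). \tag{6}$$

As usual, the integral also defines $\lambda$ at times when $Z$ has a zero. Only one real variable enters. The Fisher zeros therefore lie on curves on the full lattice, and on every structure obeying Eq. (3).

## III. Gapless to gapped quench scenario

We first take the small gap limit, $Jt\to\infty$ at fixed $\theta$. We assume only that $\rho$ has bounded support and belongs to $L^q$ for some $q>1$. The infinite cutoff limit of Ref. [8] is the special case of a linear $\rho$.

At fixed $\theta$, $Z$ is an analytic function of $y=\varepsilon t$. For large $y$,

$$Z=pe^{i\theta}+\zeta(y)+O(1/y),\qquad \zeta(y)=p_-e^{iy}+p_+e^{-iy}, \tag{7}$$

and the derivative of the error is also $O(1/y)$. The limiting real part, $p\cos\theta+a\cos y$, has only simple zeros because $p<a$. Also $|\mathrm{Re}\,Z|\le|Z|\le1$. Hence every power of $\ln|Z|$ has uniformly bounded integrals over successive periods of $y$, and the period averages of $\ln|Z|$ converge.

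This determines the limit of Eq. (6) when $\rho$ is a step function. Hölder's inequality extends it to $\rho\in L^q$:

$$\lambda\to\Lambda(\theta)=-\int_0^{2\pi}\frac{dy}{2\pi}\ln|pe^{i\theta}+\zeta(y)|. \tag{8}$$

By Jensen's formula, $-\Lambda=\ln p_-+\sum_j\max(0,\ln|z_j|)$, where $z_j$ are the roots of $p_-z^2+pe^{i\theta}z+p_+$. These roots are $-\sqrt{p_+/p_-}\,e^{\pm\omega}$, with $\cosh\omega=e^{i\theta}$. Moreover,

$$2\cosh\mathrm{Re}\,\omega=|e^{i\theta}+1|+|e^{i\theta}-1|=2\sqrt{1+|\sin\theta|}.$$

Writing $\lambda_F=-\ln p_-$, we obtain

$$\boxed{\Lambda(\theta)=\lambda_F-\max\Big\{0,\ \operatorname{arsinh}\sqrt{|\sin\theta|}-\ln\frac{1+c}{1-c}\Big\}.} \tag{9}$$

Since $\sinh\ln\frac{1+c}{1-c}=c/p$, the critical times and the jump of the slope at each of them are

$$\Big|\sin\frac{\mu t^*}2\Big|=\frac{c^2}{p^2},\qquad \Delta\dot\lambda=-\frac{|\mu|\sqrt{p^2-c^2}}{4c}. \tag{10}$$

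Thus $\Lambda$ has kinks precisely when $c<p$, that is, $c<\sqrt2-1$. This is the silver ratio threshold of Ref. [8]. The kinks recur periodically without decay. They separate plateaus at the fidelity value $\lambda_F$ from intervals of lower rate, which we call dips. The link between stationary rate functions and the fidelity is familiar from two-band models [6].

Equation (8) has an electrostatic meaning. It is the potential of a charged conducting ellipse $\zeta$, with semiaxes $a,c$ and foci $\pm p$, measured at the moving point $pe^{i\theta}$. The potential is constant inside the conductor, and its slope jumps at the surface. The winding number of $pe^{i\theta}+\zeta$ is 1 on a plateau and 0 in a dip.

For later use we define

$$d(\theta)=a-p\sqrt{1+|\sin\theta|}. \tag{11}$$

It is positive on plateaus and negative in dips. Comparing the sums of distances to the foci shows that $pe^{i\theta}$ is at least $|d|$ away from the ellipse.

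### A. Vortices and kinks at finite gap

Now keep $\mu>0$ finite. The phase vortices are the real zeros $(\varepsilon^*,t^*)$ of $Z$. With $x=\Omega t$, they obey

$$a\cos x=-p\cos\theta,\qquad b\sin x=-p\sin\theta . \tag{12}$$

In particular $\sin x\ne0$. The function $b(\varepsilon)$ increases strictly from $-p$ to $c$, and Eq. (12) fixes $|b|$. At most two vortices therefore occur at the same time.

At a vortex with $\varepsilon^*>0$, differentiation of Eq. (5) gives $\mathrm{Re}\,\partial_\Omega Z=-at\sin x\neq0$ and

$$\mathcal J\equiv\mathrm{Im}\big(\overline{\partial_\Omega Z}\,\partial_tZ\big)=\sin x\Big[\theta(a^2-b^2)\cos x+\frac{db}{d\Omega}\Big(a\Omega-\frac{\mu b}2\Big)\sin x\Big]. \tag{13}$$

Near the vortex, $Z$ equals $\varepsilon-e(t)$ times a nonvanishing analytic factor. If $\mathcal J\ne0$, the complex root $e(t)$ crosses the real axis at a nonzero angle, and we call the vortex transversal. As in one dimension [3], it contributes $\mathrm{Re}[\dot e\,\mathcal C(e)]$ to $\dot\lambda$, where $\mathcal C(e)=\int d\nu/(\varepsilon-e)$.

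Call $\varepsilon^*$ regular if $\mathcal C$ has finite nontangential limits there from both sides, differing by $2\pi i\rho(\varepsilon^*)$. If all vortices at $t^*$ are transversal and regular, then

$$\Delta\dot\lambda(t^*)=-2\pi\sum_{\varepsilon^*}\rho(\varepsilon^*)\,\frac{\Omega}{\varepsilon^*}\,\frac{|\mathcal J|}{|\partial_\Omega Z|^2}. \tag{14}$$

The terms have a common sign, so they cannot cancel.

Such vortices always exist. Take any compact energy interval inside $(0,p\mu/2c)$, where $-p<b<0$. On it, Eq. (12) has continuous solutions $\theta_0(\varepsilon)\in(0,\pi/2)$ and $x_0(\varepsilon)\in(\pi/2,\pi)$, with $\theta_0$ strictly monotone. A vortex occurs at $\theta=\theta_0(\varepsilon)+2\pi n$ whenever

$$\frac{2\Omega(\varepsilon)}\mu\,[\theta_0(\varepsilon)+2\pi n]-x_0(\varepsilon)\in2\pi\mathbb Z . \tag{15}$$

For large $n$, the left side changes by an amount proportional to $n$ across the interval. This gives at least a constant times $n$ distinct critical times.

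For every vortex at these times, including a possible second one, $|\cos x|$ and $p-|b|$ are bounded away from zero. Hence $\varepsilon^*/\mu$ is bounded below and $\Omega\,db/d\Omega$ is bounded. The first term of Eq. (13) then dominates for large $n$, so all these vortices are transversal.

On the clean lattice every $\varepsilon>0$ except $J$ and $3J$ is regular. These two energies affect only a bounded number of times per period, which we discard. Choosing the interval below $J$, we arrive at the following result.

*On the full α−T₃ lattice, for every $\mu>0$ and every $\alpha\ne\alpha_0$, the rate function itself has kinks. Their number up to time $t$ grows at least as $t^2$.*

The lattice anisotropy thus causes no rounding. The silver ratio decides only whether kinks of finite size remain in the limit (9).

### B. Kinks with random hopping

Multiply all six bonds at hub $j$ by a factor $g_j$, both before and after the quench. Let the $g_j$ be independent and identically distributed, with any bounded density supported in $[g_1,g_2]\subset(0,\infty)$.

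Then $F_A=Fg$ and $F_B=F^\dagger g$. Since $F$ is normal, Eq. (3) holds with $D^2=gF^\dagger Fg$. The ergodic theorem, applied to the moments of $D^2$, gives an almost sure nonrandom limit $\nu$. Equations (5), (6) and (12)–(15) are unchanged, so the disorder does not move the vortices. It remains to show that they carry weight.

By Sylvester's law of inertia, the number of eigenvalues of $D^2$ below $E>0$ equals the number of negative eigenvalues of $F^\dagger F-Eg^{-2}$. The number in $[E,E+\delta)$ is therefore at most the number of eigenvalues of this Anderson Hamiltonian in $[0,\delta/g_1^2]$.

Wegner's estimate [17] applies to any Hermitian matrix with independent random diagonal entries of density at most $\varrho$. It bounds the mean number of levels in an interval of length $l$ by $CN\varrho l$. Here this gives $CN\delta/E$, so $\nu$ has a locally bounded density on $\varepsilon>0$.

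The ordered eigenvalues of $D$ lie between $g_1$ and $g_2$ times the clean ones. Hence $\nu$ has no atom at zero, and the set $\mathcal A=\{\rho>0\}$ has positive measure in every interval $(0,\delta)$. By Fatou's theorem, almost every energy is regular [18].

The vortices constructed from Eq. (15) have energies $\mu e_i$, where the $e_i$ do not depend on $\mu$ and are dense in $(0,p/2c)$. They and their simultaneous partners form a countable set. All of them are therefore regular for almost every $\mu$.

Suppose that $\mathcal B=\{\mu:\mu e_i\notin\mathcal A\text{ for all }i\ge i_0\}$ had positive measure. Choose a Lebesgue density point $\mu_1$ of $\mathcal B$, and a density point $\varepsilon_1<p\mu_1/2c$ of $\mathcal A$. For $i\ge i_0$ with $e_i$ close enough to $\varepsilon_1/\mu_1$, the sets $e_i\mathcal B$ and $\mathcal A$ intersect, which is a contradiction. Equation (14) now gives the result.

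*For this disorder, at any strength, for every $\alpha\neq\alpha_0$ and almost every $\mu>0$, the rate function almost surely has infinitely many kinks. They occur at vortex times of Eq. (12), which do not depend on the disorder.*

No limit other than $N\to\infty$ is taken here.

## IV. Robustness of the DQPTs

We turn to perturbations for which $G$ does not factorize. Start from the clean initial state, set $J=1$, and evolve with

$$H=H_0+\eta(m\Pi+w),\qquad\|w\|\le\sigma,\qquad t=\tau/\eta .$$

Here $\Pi$ projects onto the hubs, so $\mu=\eta m$ and $\theta=m\tau/2$. Limits are taken along any sequence with $\eta\to0$ and $L\eta\to\infty$, and $w$ may vary along it. This allows the thermodynamic limit to be taken first.

Let $\lambda_\eta(\tau,m)$ be the rate function of the finite sample. Below, $I$ is a compact interval of $\tau>0$, and $K$ is a compact interval of $\theta>0$ inside a dip. We prove two statements.

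**(i) Random hub potential.** *Let $w$ consist of independent hub energies of mean zero, with $\sigma$ arbitrarily large but fixed. For every $m$ and $I$ with $d>0$ on $I$, and for every $\tau>0$ and $K$,*

$$\int_I|\lambda_\eta-\lambda_F|\,d\tau\to0,\qquad\int_K|\lambda_\eta(\tau,2\theta/\tau)-\Lambda(\theta)|\,d\theta\to0 \tag{16}$$

*in probability.* The limit is therefore Eq. (9), with the same kinks.

**(ii) Arbitrary perturbation.** *Let $w$ be any Hermitian matrix. If $\sigma\tau<d(\theta)$ on $I$, then*

$$\frac1{|I|}\int_I\lambda_\eta\,d\tau\to\lambda_F . \tag{17}$$

*For each $K$ there are $C_K,\delta_K>0$ such that, for $\sigma\tau\le\delta_K$,*

$$\int_K|\lambda_\eta(\tau,2\theta/\tau)-\Lambda(\theta)|\,d\theta\le C_K\sigma\tau+o(1), \tag{18}$$

*uniformly for $\tau$ in compact subsets of $(0,\infty)$.*

Statement (ii) includes rim disorder, independent bond disorder and longer range hopping. Equation (17) has no correction in $\sigma$, and this exactness is what forces a singularity.

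### A. Averaging over the fast motion

Write $\mathrm{tr}=N^{-1}\mathrm{Tr}$, $\|X\|_2^2=\mathrm{tr}\,X^\dagger X$ and $u[X]=N^{-1}\ln|\det X|$.

The dispersion is conical, and the momentum grid avoids the Dirac points by a distance of order $1/L$. The fraction of eigenvalues of $D$ below $\varepsilon$ is thus at most $C\varepsilon^2$. We have

$$\mathrm{tr}\min(1,\eta^2/D^2)=O(\eta^2|\ln\eta|),\qquad\mathrm{tr}\,e^{-\beta D}\le C/\beta^2,\qquad\mathrm{tr}\,e^{iD\tau/\eta}\to0 . \tag{19}$$

The last limit is locally uniform in $\tau\ne0$. It follows from the Riemann–Lebesgue lemma, since the momentum sum differs from its integral by $O(\tau/L\eta)$.

Consider two bounded perturbations $\eta v_1,\eta v_2$ of $H_0$, not necessarily Hermitian. Let $S_{1,2}(\tau)$ be their propagators in the interaction picture, and set

$$A(\tau)=\int_0^\tau e^{iH_0s/\eta}(v_1-v_2)e^{-iH_0s/\eta}ds .$$

Then $(S_2^{-1}S_1)'=-iS_2^{-1}A'S_1$. The $S_i^{\pm1}$ and their derivatives are bounded independently of $\eta$. Integration by parts gives

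$$\|S_1(\tau)-S_2(\tau)\|_2\le C\sup_{s\le\tau}\|A(s)\|_2 . \tag{20}$$

We apply this twice.

First, the interband part of any bounded $v$ can be dropped. Its contribution obeys $|A_{ij}|\le|v_{ij}|\min(\tau,2\eta/|E_i-E_j|)$. At least one of the two levels is dispersive, and $|E_i-E_j|$ is at least its $\varepsilon$. Hence $\|A\|_2^2\le4\|v\|^2\,\mathrm{tr}\min(\tau^2,4\eta^2/D^2)\to0$.

Second, the random potential in (i) can be dropped entirely. Independence and translation invariance of $H_0$ give

$$\mathbb E\|A(\tau)\|_2^2\le\sigma^2\int_0^\tau\!\!\int_0^\tau\big|\mathrm{tr}\cos[D(s-s')/\eta]\big|^2ds\,ds'\to0 .$$

No constant term appears, because the flat band has no weight on the hubs. Since $A$ is uniformly Lipschitz in $\tau$, the supremum in Eq. (20) vanishes in probability.

The band diagonal part of $\Pi$ is $\mathrm{diag}(\frac12,0,\frac12)$. With $M_0=p+e^{-i\theta}\zeta(Dt)$, we conclude that

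$$\|M-M_0\|_2\le\begin{cases}o(1)&\text{in (i)},\\ \sigma\tau e^{2|\mathrm{Im}\,\theta|}+o(1)&\text{in (ii)},\end{cases} \tag{21}$$

locally uniformly in $\tau>0$ and in complex $\theta$. The second line uses Duhamel's formula to remove $w$.

The matrix $M_0$ is normal, and its inverse is bounded when $pe^{i\theta}$ stays away from the ellipse. By Eq. (19) the phases $\varepsilon t$ equidistribute, so $u[M_0]\to-\Lambda(\theta)$ for real noncritical $\theta$.

Closeness of matrices controls determinants in one direction only. From $|\det(1+X)|\le e^{\mathrm{Tr}|X|}$ we get

$$u[X]\le u[X_0]+\|X_0^{-1}\|\,\|X-X_0\|_2 . \tag{22}$$

For the other direction we use subharmonicity, in the spirit of Herman's bound on Lyapunov exponents [19]. Let $f\ge0$ be superharmonic in a plane domain containing a point $z_0$ and a compact segment $\Gamma$. Then

$$\int_\Gamma f\le Cf(z_0), \tag{23}$$

where $C$ depends only on the geometry. Indeed, the mean value inequality along a chain of discs bounds the area integral of $f$ over any compact set by $Cf(z_0)$. The Poisson inequality in half discs based on $\Gamma$ then bounds the line integral by such area integrals [20].

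### B. The fidelity as an upper bound

We next show that, for any Hermitian $v=m\Pi+w$ with $\|v\|\le R$ and any $I$,

$$\limsup\int_I\lambda_\eta\,d\tau\le\lambda_F|I| . \tag{24}$$

Let $P$ and $P_0$ project onto the lowest $N$ levels of $H$ and $H_0$. Let $E_g=\mathrm{Tr}\,PH$ and $\mathcal G(t)=e^{iE_gt}G(t)$. The Cauchy–Binet formula gives

$$\mathcal G(t)=\sum_S|\det\psi_S|^2e^{-i(E_S-E_g)t},$$

where $S$ runs over sets of $N$ levels of $H$. Thus $|\mathcal G(t-i\beta)|\le\mathcal G(-i\beta)\le1$ for $\beta\ge0$, and $\mathcal G(-i\beta)$ decreases with $\beta$.

Put $\ell(z)=N^{-1}\ln|\mathcal G(z/\eta)|$. We claim that $\ell(-iy)\to\ln p_-$ for every $y>0$.

For the upper bound, at fixed $\beta$ we have

$$N^{-1}\ln\mathcal G(-i\beta)=\mathrm{tr}\ln(p_-+pe^{-\beta D}+p_+e^{-2\beta D})+O(\eta).$$

This is at most $\ln p_-+C/\beta^2+O(\eta)$. Monotonicity, followed by $\beta\to\infty$, gives the bound.

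For the lower bound, each particle outside $P$ costs energy at most $2\|H\|$. Hence

$$\mathcal G(-i\beta)\ge\det\psi^\dagger\big[P+e^{-2\beta\|H\|}(1-P)\big]\psi\ge\prod_j\max\big(q_j,e^{-2\beta\|H\|}\big),$$

where $q_j$ are the eigenvalues of $\psi^\dagger P\psi$.

On the range of $1-P$ we have $H\ge-\eta R$. A lower band eigenvector $\phi$ of $H_0$ obeys $\|(H+\varepsilon)\phi\|\le\eta R$. Therefore $\|(1-P)\phi\|\le\min(1,2\eta R/\varepsilon)$, and

$$\kappa^2\equiv\|P-P_0\|_2^2=2\,\mathrm{tr}\,P_0(1-P)=O(\eta^2|\ln\eta|).$$

Since $\psi^\dagger P_0\psi=p_-$, the mean of $(q_j-p_-)^2$ is at most $\kappa^2$. In particular, at most a fraction $C\kappa^2$ of the $q_j$ lie below $p_-/2$. Taking $\beta=y/\eta$ gives

$$\ell(-iy)\ge\ln p_--C\kappa-Cy\kappa^2/\eta\to\ln p_-,$$

which proves the claim.

Now apply Eq. (23) to $f(z)=\ell(-iy/2)-\ell(z)$ in the region $\mathrm{Im}\,z<-y/2$, with $z_0=-iy$. It shows that $\ell(x-iy)\to-\lambda_F$ in $L^1$ on bounded intervals of $x$.

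With the kernel $k_y(x)=y/[\pi(x^2+y^2)]$, the Poisson inequality for bounded analytic functions [18] reads

$$\int k_y(x-\tau)\lambda_\eta(\tau)\,d\tau\le-\ell(x-iy).$$

Integrate $x$ over a neighborhood of $I$ and use $\lambda_\eta\ge0$. Taking $\eta\to0$, then $y\to0$, and finally shrinking the neighborhood proves Eq. (24).

### C. The plateaus

In case (i), Eqs. (21) and (22) give $\lambda_\eta\ge\lambda_F-o(1)$ uniformly on $I$. Together with Eq. (24), this proves the first limit in Eq. (16).

In case (ii), fix $t=\tau/\eta$. Let $U_-,U_0,U_+$ be the propagators at time $t$ of the three band diagonal blocks of $H$, and define

$$B(s)=p_-U_-+pU_0e^{-isD}+p_+U_+e^{-2isD},\qquad\mathrm{Im}\,s\le0 .$$

For any fixed $s_0$, Eq. (20) gives $\|M(t+s)-B(s)e^{isD}\|_2\to0$, uniformly for real $|s|\le s_0$ and $\tau\in I$.

When $w=0$, $B(s)$ is a unitary matrix times $Q(e^{-i(t+s)D})$, where $Q(z)=p_-+pe^{i\theta}z+p_+z^2$. On a plateau $Q$ has no zeros in the closed unit disc, and $|Q|\ge d$ on its boundary. Hence $|Q|\ge d$ throughout the disc.

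Restoring $w$ changes $B$ by at most $\sigma\tau$ in norm. All singular values of $B(s)$ then lie in $[d-\sigma\tau,1]$, so $u[B(s)]$ is bounded and harmonic in the lower half plane. Comparing $B(-i\beta)$ with $p_-U_-$ through Eqs. (19) and (22), we find

$$\int k_\beta(s)\,u[B(s)]\,ds=u[B(-i\beta)]\le\ln p_-+C/\beta .$$

A second use of Eq. (22) gives

$$\int_{-s_0}^{s_0}k_\beta(s)\lambda_\eta(\tau+\eta s)\,ds\ge\lambda_F-C/\beta-C\beta/s_0-o(1).$$

Integrate over $I$, shortened by $\eta s_0$ at each end. Since $\lambda_\eta\ge0$, the left side is then at most $\int_I\lambda_\eta$. Take $\eta\to0$, $s_0\to\infty$ and $\beta\to\infty$, in this order. The resulting lower bound matches Eq. (24) and proves Eq. (17).

### D. The dips

Fix $\tau$ and continue $\theta$ into the complex plane. Let $\mathcal O$ be the set on which $pe^{i\theta}$ lies outside the ellipse. It is the region below a continuous periodic graph, so it is connected. It contains $K$, and it contains $\theta_1=-iY/2$ for large $Y$. At $\theta_1$ the hubs absorb particles. We show that $M^{-1}$ is bounded there.

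Start with $w=0$ and measure time $s$ in units of $t$. Each mode obeys

$$ir'=yh,\qquad ih'=yr-iYh,\qquad y=\varepsilon t .$$

The norm $n_0=|r|^2+|h|^2$ satisfies $n_0'=-2Y|h|^2$. Likewise, $n_1=y^2|h|^2+|h'|^2$ satisfies $n_1'=-2Y|h'|^2$. Therefore

$$sy^2|h(s)|^2\le\int_0^sn_1\le\frac{y^2n_0(0)+n_1(0)}{2Y}.$$

For the propagator $U$, this gives $|U_{hr}|^2=|U_{rh}|^2\le1/(Ys)$ for all $y$, and $|U_{hh}|^2\le3/(2Ys)$ for $y\ge Y$. For $y\le Y$ we use instead

$$U_{hh}(s)=e^{-Ys}-iy\int_0^se^{-Y(s-s')}U_{rh}(s')\,ds' .$$

In both ranges, $\|\Pi U(s)\|$ and $\|U(s)\Pi\|$ are at most $C/\sqrt{Ys}$.

With a hub potential $w$ the propagator remains a contraction. Duhamel's formula bounds these two norms at $s=1$ by $C(1+2\sigma\tau)/\sqrt Y$. The flat band stays decoupled, so

$$\|M-p\|=\tfrac12\|c^2U_{rr}-cU_{rh}-cU_{hr}+U_{hh}\|\le\frac{c^2}2+\frac{C(1+2\sigma\tau)}{\sqrt Y}.$$

Dips exist only for $p>c>c^2/2$. A large fixed $Y$ therefore makes $M(\theta_1)^{-1}$ uniformly bounded. In case (ii), choose $Y$ for $w=0$. Adding $w$ changes $M(\theta_1)$ by at most $\sigma\tau$ in norm, so the inverse stays bounded for small $\sigma\tau$.

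Choose a bounded domain containing $K$ and $\theta_1$, with closure in $\mathcal O$. Let $\delta$ be the supremum of $\|M-M_0\|_2$ on it. There $u[M_0]$ is harmonic and $u[M]$ is subharmonic. By Eq. (22),

$$f=u[M_0]+C\delta-u[M]$$

is nonnegative and superharmonic. At $\theta_1$, Eq. (22) also applies with $M$ and $M_0$ interchanged, so $f(\theta_1)\le C'\delta$. Equation (23) yields

$$\int_K|u[M]-u[M_0]|\,d\theta\le C''\delta .$$

With Eq. (21), this proves Eq. (18) and the second limit in Eq. (16). Both statements are established.

### E. Persistence of the transition

Let $c<\sqrt2-1$ and $m\in[1,2]$, and let $w$ be arbitrary with $\sigma$ small. By Eq. (24), the nonnegative functions $\lambda_\eta(\tau,m)$ have weakly convergent subsequences. Every limit $\bar\lambda$ is a function with values in $[0,\lambda_F]$, and represents the coarse grained rate function.

By Eq. (17), $\bar\lambda=\lambda_F$ on an initial interval of $\tau$ for almost every $m$. If $\bar\lambda(\cdot,m)$ were real analytic, it would equal $\lambda_F$ for all $\tau>0$. It would then differ from $\Lambda$ by a fixed positive amount throughout $K$. Equation (18), integrated over $\tau$, allows this only for a set of $m$ of measure $O(\sigma)$.

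*For any sufficiently weak quadratic perturbation, every coarse grained limit of the rate function is nonanalytic in time, except for a set of $m\in[1,2]$ of measure $O(\sigma)$.*

For general $w$ we do not claim that this singularity is still a kink.

## V. Quench within the gapped phase and closing the gap

For $\mu_0\ne0$, let $\Omega_0=\sqrt{\varepsilon^2+\mu_0^2/4}$. The initial rim and hub weights are $(1\pm\mu_0/2\Omega_0)/2$, and the product of the two amplitudes is $-\varepsilon/2\Omega_0$. The return amplitude of a mode is linear in these three quantities.

At fixed $\mu_0t$ they are analytic in $y=\varepsilon t$. They approach their gapless values with errors $O(1/y)$, as do their derivatives. Equation (7) and the argument following it therefore apply again.

Hence Eqs. (9) and (10) also describe quenches within the gapped phase, and the initial gap drops out of the small gap limit. When the gap is closed, $\theta=0$ and the limit is the constant $\lambda_F$. One formula thus covers all three protocols of Ref. [8].

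## VI. Conclusion

The kinks of the geometrical quench follow from the relation (3) between the two rim sublattices. They are exact on the full nearest neighbor lattice, even below the silver ratio threshold. They also persist at finite strength of the random hopping of Section III B. For a small gap the rate function takes the universal form (9). Its critical times depend only on $\mu$ and the two hopping ratios, so an experimental test would need no knowledge of the dispersion.

In the same limit, hub disorder has no effect because the flat band vanishes on the hubs. A general weak perturbation cannot shift the plateau and changes the dips only slightly, so a singularity must remain.

The results of Section IV concern the small gap limit and hold in the integrated senses stated there. Whether generic disorder leaves a strict singularity at finite $\mu/J$ remains open, as does the effect of interactions.
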